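\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gp}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\cl}{\overline\Omega}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\fu}{\mathfrak u}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Shadows without hyperbolicity]{The global shadow lemma and logarithm law for Hilbert geometries without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
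We prove a global shadow lemma and a logarithm law for every geometrically finite group acting on a strictly convex Hilbert geometry with $C^1$ boundary, without assuming Gromov hyperbolicity. We show that the closed formula of Bray and Tiozzo for the measure of a shadow holds if and only if the orbits are hyperbolic, and if and only if the parabolic subgroups are coarsely ultrametric. An example in $\R P^{14}$ shows that both their formula and the constant in their logarithm law can fail.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how the Patterson--Sullivan measure of a geometrically finite Hilbert geometry scales near each point of the limit set, and how deep a generic geodesic goes into the cusps. Bray and Tiozzo \cite{BT} answered both questions when the convex hull of the limit set is Gromov hyperbolic. We remove this hypothesis, and we find the exact range of validity of their shadow formula.

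Throughout, $\Omega\subset\R P^n$ is a \emph{round} domain: it is open, properly convex and strictly convex, with $C^1$ boundary. Its Hilbert metric is $d$. The group $\Gamma<\PGL(n+1,\R)$ is discrete, non-elementary, preserves $\Omega$, and is \emph{geometrically finite}: each point of its limit set $\Lambda$ is conical or bounded parabolic. We fix $o\in\Omega$ and write
\[
|\gamma|:=d(o,\gamma o),\qquad D(x):=d(x,\Gamma o).
\]
We call $D(x)$ the \emph{depth} of $x$. Let $\delta$ be the critical exponent of $\Gamma$ and $\mu_o$ its Patterson--Sullivan measure. For $\xi\in\partial\Omega$, let $\xi_t\in[o,\xi)$ be the point at distance $t$ from $o$.

\begin{definition}
For $\xi\in\partial\Omega$ and $t\ge0$, the \emph{shadow} $V(o,\xi,t)$ is the set of $\eta\in\partial\Omega$ whose Gromov product with $\xi$ satisfies $\gp\xi\eta o\ge t$.
\end{definition}

Let $p_1,\dots,p_m$ represent the orbits of parabolic points, and let $\Pi_1,\dots,\Pi_m$ be their stabilizers. Each $\Pi=\Pi_i$ has a growth function of the form
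\[
B_\Pi(T):=\#\{g\in\Pi:|g|\le T\}\asymp e^{\delta_\Pi T}(1+T)^{a_\Pi}.
\]
When $D(\xi_t)$ exceeds a constant $D_0$, the point $\xi_t$ lies on an \emph{excursion} $(\gamma,\Pi,g)$, where $\gamma\in\Gamma$, $\Pi=\Pi_i$ and $g\in\Pi\cup\{\infty\}$. This means that the ray enters the cusp at $\gamma p_i$ near $\gamma o$ and leaves it near $\gamma go$, or never leaves if $g=\infty$. The precise definition is in Subsection~\ref{S:exc}.

If the convex hull of $\Lambda$ is hyperbolic, then \cite[Theorem 1.2]{BT} states that
\begin{equation}\label{E:BT}
\mu_o(V(o,\xi,t))\asymp (1+D(\xi_t))^{a_\Pi}\,e^{-\delta t+(2\delta_\Pi-\delta)D(\xi_t)}
\end{equation}
for all $\xi\in\Lambda$ and $t\ge0$, where $\Pi$ is taken to be trivial if $D(\xi_t)\le D_0$. In general the right-hand side has to be replaced by a sum over $\Pi$. With the convention $\infty o=p_i$, set
\[
\Sigma_\Pi(g,s):=\sum_{\substack{h\in\Pi\\ \gp{go}{ho}o\ge s}}e^{-\delta|h|}.
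\]

\begin{theorem}[Global shadow lemma]\label{T:shadow}
Let $\Gamma$ be any geometrically finite group acting on a round domain. There are constants $A$ and $C$ such that the following holds for all $\xi\in\Lambda$ and $t\ge0$. If $D(\xi_t)\le D_0$, then $C^{-1}e^{-\delta t}\le\mu_o(V(o,\xi,t))\le Ce^{-\delta t}$. If $\xi_t$ lies on the excursion $(\gamma,\Pi,g)$ and $s=t-|\gamma|$, then
\[
C^{-1}e^{-\delta|\gamma|}\,\Sigma_\Pi(g,s+A)\le\mu_o(V(o,\xi,t))\le Ce^{-\delta|\gamma|}\,\Sigma_\Pi(g,s-A).
\]
\end{theorem}

We do not know whether the shift by $A$ can always be dropped.

\subsection{The optimal hypothesis for the closed formula}

Our main result decides when these sums reduce to \eqref{E:BT}.

\begin{theorem}\label{T:iff}
For a geometrically finite group $\Gamma$ acting on a round domain, the following are equivalent.
\begin{enumerate}
\item The estimate \eqref{E:BT} holds for all $\xi\in\Lambda$ and $t\ge0$.
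\item The lower bound in \eqref{E:BT} holds for all $\xi\in\Lambda$ and $t\ge0$.
\item The orbit $(\Gamma o,d)$ satisfies Gromov's four-point hyperbolicity condition.
\item There is $C$ such that $|gh|\le\max\{|g|,|h|\}+C$ for all $i$ and all $g,h\in\Pi_i$.
\end{enumerate}
If they hold, then $a_{\Pi_i}=0$ for all $i$.
\end{theorem}

Condition (4) depends only on the matrix groups $\Pi_i$, and not on $\Omega$. It holds whenever $\Pi_i$ is virtually cyclic, which gives the following.

\begin{corollary}\label{C:rankone}
If all cusps have rank one, then \eqref{E:BT} holds in every invariant round domain.
\end{corollary}

This covers the domains of Blayac and Marquis \cite[Theorem 1.1(c)]{BM}, whose convex hull is not hyperbolic. So the hypothesis of \cite{BT} is strictly stronger than what \eqref{E:BT} requires.

\subsection{Applications and a counterexample}

For $g\in\Pi_i$, let $H(g)$ be the largest distance from a point of $[o,go]$ to $\Pi_io$. Define
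\[
\omega:=\sup\Big\{\sigma:\ \sum_i\sum_{g\in\Pi_i}e^{\sigma H(g)-\delta|g|}<\infty\Big\},\qquad \delta_{\max}:=\max_i\delta_{\Pi_i}.
\]

\begin{theorem}[Logarithm law]\label{T:log}
Let $\Gamma$ be any geometrically finite group with parabolic points acting on a round domain. Then for $\mu_o$-almost every $\xi$,
\[
\limsup_{t\to\infty}\frac{d(\xi_t,\Gamma o)}{\log t}=\frac1\omega .
\]
Moreover $2(\delta-\delta_{\max})\le\omega\le(2n+2)(\delta-\delta_{\max})$, and $\omega=2(\delta-\delta_{\max})$ under the conditions of Theorem~\ref{T:iff}.
\end{theorem}

The value $2(\delta-\delta_{\max})$ is the one in \cite[Theorem 1.6]{BT}. One might expect that this value, and \eqref{E:BT}, are correct for all geometrically finite groups. Neither is.

\begin{theorem}\label{T:example}
There is a geometrically finite group $\Gamma<\SL(15,\R)$ acting on a round domain $\Omega\subset\R P^{14}$, with one cusp and cusp group $\Z^2$, for which the lower bound in \eqref{E:BT} fails and $\omega>2(\delta-\delta_{\max})$. The orbits of $\Gamma$ are not hyperbolic in any invariant properly convex domain.
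\end{theorem}

In particular, hyperbolicity of the convex hull cannot always be restored by changing the domain. This question was raised in \cite[Remark 7.4]{BT}.

\subsection{Historical remarks}

The global shadow lemma and the logarithm law go back to Sullivan \cite{Su82,Su84} and Stratmann--Velani \cite{SV}. For variable curvature see Schapira \cite{Sch} and Hersonsky--Paulin \cite{HP}. Das, Simmons and Urba\'nski \cite[Chapter 17]{DSU} give a formula for hyperbolic metric spaces with no growth assumption; like ours, it involves a bounded shift of the parameter. The idea of decomposing a shadow into parabolic translates of a compact set comes from these works.

The closest recent results concern relatively Morse subgroups of semisimple Lie groups. For these groups Kim and Oh \cite{KO} prove an analogue of \eqref{E:BT}, with shadows taken in a Gromov model. Reyes and Wang \cite{RW} show that their symmetric Cartan metrics are hyperbolic, and Wang \cite{W2} deduces that their peripheral subgroups have pure exponential growth. The implication (3)$\Rightarrow$(1) in Theorem~\ref{T:iff} and the vanishing of $a_\Pi$ are close to these results. The main new points are the converse implication, and Theorems~\ref{T:shadow} and~\ref{T:log} for groups with non-hyperbolic orbits. By \cite{RW}, such groups are not relatively Morse.

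A relatively Anosov group that is not relatively Morse was constructed by Wang \cite{W1}. Fl\'echelles \cite{Fl} characterizes the holonomies of round cusps, and Fl\'echelles, Islam and Zhu have announced that each of them occurs in a geometrically finite orbifold (see \cite{BM}). We build our domain directly because we need to control its Hilbert metric inside the cusp.

\subsection{Structure of the paper}

Sections~\ref{S:hilbert} and~\ref{S:gf} develop the geometry that replaces hyperbolicity. In Section~\ref{S:proof} we prove Theorem~\ref{T:shadow} and all of Theorem~\ref{T:iff} except the implication (2)$\Rightarrow$(4) and the vanishing of $a_\Pi$. These occupy Section~\ref{S:nec}, which uses tools from additive combinatorics and real algebraic geometry. The logarithm law is proved in Section~\ref{S:log}, and the example is built in Section~\ref{S:ex}.

\section{Hilbert geometries}\label{S:hilbert}

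Constants in $O(1)$, $\lesssim$ and $\asymp$ may depend on $\Omega$, $\Gamma$, $o$ and on parameters fixed earlier in an argument.

\subsection{The Hilbert metric}

Let $\mathcal C\subset\R^{n+1}$ be an open convex cone over $\Omega$. We lift $\Gamma$ to matrices of determinant $\pm1$ preserving $\mathcal C$, and we use the same letter for a point of $\Omega$ and a vector over it. Then
\begin{equation}\label{E:metric}
d(v,w)=\tfrac12\log\big(M(v/w)M(w/v)\big),\qquad M(v/w):=\inf\{c>0:cw-v\in\overline{\mathcal C}\}.
\end{equation}
We have $M(v/o)\asymp\|v\|$ on $\mathcal C$ and $\|\gamma o\|\asymp\|\gamma\|$. Hence, in any properly convex domain,
\begin{equation}\label{E:norm}
|\gamma|=\tfrac12\log\big(\|\gamma\|\,\|\gamma^{-1}\|\big)+O(1).
\end{equation}

We use the following standard facts about round domains \cite{CM,BZ}. Closed neighborhoods of convex sets are convex. So two segments whose corresponding endpoints are equal or within distance $r$ are at Hausdorff distance at most $r$. Two sequences at bounded distance have the same limits on $\partial\Omega$. The Busemann function $\beta_x(y,z):=d(y,x)-d(z,x)$ extends continuously to $x\in\cl$.

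\subsection{Gromov products}

The Gromov product $\gp xyz:=\frac12(d(z,x)+d(z,y)-d(x,y))$ satisfies
\begin{equation}\label{E:base}
2\gp xyo=2\gp xyz+\beta_x(o,z)+\beta_y(o,z),\qquad \beta_x(o,z)=d(o,z)-2\gp oxz .
\end{equation}

\begin{lemma}\label{L:gp}
The product $\gp\cdot\cdot z$ extends to a continuous map $\cl\times\cl\to[0,\infty]$, which is infinite exactly on the diagonal of $\partial\Omega$. For each $\rho$ there is $\rho'$ such that, for all $z\in\Gamma o$ and $x,y,w\in\cl$, the bound $\gp xyz\le\rho$ implies
\[
d(z,[x,y])\le\rho'\qquad\text{and}\qquad\min\{\gp xwz,\gp ywz\}\le\rho'.
\]
\end{lemma}

\begin{proof}
For $u\in\Omega$ we have $2\gp xyz\ge\beta_x(z,u)+\beta_y(z,u)$, with equality if $u\in[x,y]$. If $(x,y)$ tends to a pair off the diagonal of $\partial\Omega$, strict convexity lets us choose $u\in[x,y]$ converging in $\Omega$. So the product has a finite limit. If $(x,y)\to(\xi,\xi)$ with $\xi\in\partial\Omega$, taking $u$ far along $[z,\xi)$ shows that the product tends to infinity.

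For the last statement we may assume $z=o$. Both quantities are then locally bounded on the compact set of triples with $\gp xyo\le\rho$.
\end{proof}

Conversely, $\gp xyz\le d(z,[x,y])$. The next lemma says that geodesics behave as in a tree when they pass near the orbit.

\begin{lemma}\label{L:local}
For each $\rho$ there is $A_0$ with the following property. Let $b,y\in\cl$, and let $z\in\Gamma o$ be within $\rho$ of $[o,b]$. If $\gp byo\ge d(o,z)-\rho$ or $\gp byz\ge A_0$, then
\[
\gp oyz=O(1),\qquad \beta_y(o,z)=d(o,z)+O(1),\qquad\gp byo=d(o,z)+\gp byz+O(1).
\]
\end{lemma}

\begin{proof}
By \eqref{E:base}, $\gp byo-d(o,z)=\gp byz-\gp oyz+O(1)$. By Lemma~\ref{L:gp}, one of $\gp byz$ and $\gp oyz$ is bounded. Either hypothesis forces the second one to be bounded.
\end{proof}

\section{Geometrical finiteness}\label{S:gf}

\subsection{Background}

A point $\xi\in\Lambda$ is \emph{conical} if $[o,\xi)$ passes within a bounded distance of infinitely many orbit points. It is \emph{bounded parabolic} if its stabilizer is infinite, consists of elements of zero translation length, and acts cocompactly on $\Lambda\smallsetminus\{\xi\}$. We use the following known results. None of them requires hyperbolicity.

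\begin{itemize}
\item[(F1)] There are finitely many orbits of parabolic points, and no parabolic point is conical \cite{Tu}.
\item[(F2)] The Patterson--Sullivan measures $\mu_x$ are finite, have support $\Lambda$ and have no atoms. They satisfy $\gamma_*\mu_x=\mu_{\gamma x}$ and $\frac{d\mu_x}{d\mu_y}(\eta)=e^{-\delta\beta_\eta(x,y)}$. The associated Sullivan measure for the geodesic flow on $\Omega/\Gamma$ is finite, and $\#\{\gamma:|\gamma|\le T\}\lesssim e^{\delta T}$. See \cite{BZ} and \cite[Section 7.3]{BT}.
\item[(F3)] For each $\Pi=\Pi_i$ we have $B_\Pi(T)\asymp e^{\delta_\Pi T}(1+T)^{a_\Pi}$ with $0<\delta_\Pi<\delta$ \cite[Proposition 7.7, Corollary 7.9]{BT}.
\item[(F4)] A finite index subgroup of $\Pi$ is a cocompact lattice in the direct product of a compact matrix group and a connected unipotent matrix group $U$. See \cite{CM,BZ} and the proof of \cite[Proposition 7.7]{BT}.
\end{itemize}
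By (F3), for $T\ge0$,
\begin{equation}\label{E:tail}
\sum_{h\in\Pi,\ |h|\ge T}e^{-\delta|h|}\asymp B_\Pi(T)e^{-\delta T}.
\end{equation}

\subsection{Parabolic points}

Let $X:=\Gamma o\cup\Lambda$, a compact set. Let $p=p_i$ and $\Pi=\Pi_i$. We put $|\infty|=\infty$, and $\infty x=p$ for every $x$. By Lemma~\ref{L:gp},
\begin{equation}\label{E:away}
\gp xyo=O(1)
\end{equation}
when $x$ ranges over a compact subset of $\cl\smallsetminus\{p\}$ and $y$ ranges over a set whose closure meets $\partial\Omega$ only at $p$.

\begin{lemma}\label{L:cusp}
The following hold.
\begin{enumerate}
\item[(a)] $\beta_p(go,o)=0$ for $g\in\Pi$. As $g\to\infty$ in $\Pi$, we have $gx\to p$ uniformly on compact subsets of $\cl\smallsetminus\{p\}$.
\item[(b)] There is a compact set $K=K_i\subset X\smallsetminus\{p\}$ containing $o$ with $\Pi K=X\smallsetminus\{p\}$. The translates $gK$ have bounded overlap, and $\mu_o(gK)\asymp e^{-\delta|g|}$.
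\item[(c)] For $g\in\Pi\cup\{\infty\}$, $h\in\Pi$ and $x,y\in K$,
\[
\min\{\gp{gx}{hy}o,\,|g|\}=\gp{go}{ho}o+O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $g\mapsto\beta_p(go,o)$ is a homomorphism. It is bounded in absolute value by the translation length, so it vanishes. Thus $\gp{go}po=|g|/2$ and $go\to p$. By \eqref{E:away}, $\gp{gx}{go}o=|g|-\gp{g^{-1}o}xo\to\infty$, so $gx\to p$.

(b) Let $K'\subset\Lambda\smallsetminus\{p\}$ be compact with $\Pi K'=\Lambda\smallsetminus\{p\}$, and fix distinct $\eta_1,\eta_2\in\Lambda$. By Lemma~\ref{L:gp}, each $\gamma o$ is within a bounded distance of one of the lines $(p,\gamma\eta_j)$. So it has a $\Pi$-translate within a bounded distance of a line from $p$ to $K'$. These translates do not accumulate at $p$, since $p$ is not conical. Let $K$ be the closure of their union with $K'\cup\{o\}$. Bounded overlap follows from (a). By \eqref{E:base} and \eqref{E:away},
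\begin{equation}\label{E:buse}
\beta_{hy}(go,ho)=|g^{-1}h|+O(1)\qquad(g,h\in\Pi,\ y\in K).
\end{equation}
Since $\mu_o(K)>0$, the measure estimate follows from (F2).

(c) For $g\in\Pi$, apply \eqref{E:base} with $z=go$ and use \eqref{E:buse}. This gives
\[
\gp{gx}{hy}o=\gp{go}{ho}o+\gp x{g^{-1}hy}o+O(1).
\]
We always have $\gp{go}{ho}o\le|g|$. By (a), the term $\gp x{g^{-1}hy}o$ is bounded unless $|g^{-1}h|=O(1)$, and in that case $\gp{go}{ho}o=|g|+O(1)$. For $g=\infty$, take $z=ho$ to get $\gp p{hy}o=|h|/2+O(1)$.
\end{proof}

\subsection{Excursions}\label{S:exc}

By Lemmas~\ref{L:gp} and~\ref{L:cusp}(a), there are $R_0$ and $r$ such that every segment from $K_i$ to $gK_i$, with $g\in\Pi_i\cup\{\infty\}$ and $|g|\ge R_0$, passes within $r$ of $o$, and also within $r$ of $go$ if $g\ne\infty$.

\begin{definition}
Let $b\in X$. An \emph{excursion} of $[o,b]$ is a triple $(\gamma,\Pi_i,g)$ with $\gamma\in\Gamma$ and $g\in\Pi_i\cup\{\infty\}$ such that
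\[
|g|\ge R_0,\qquad o\in\gamma K_i,\qquad b\in\gamma gK_i .
\]
A point $x\in[o,b]$ \emph{lies on} the excursion if it is within $r$ of $[\gamma o,\gamma go]$.
\end{definition}

Let $Y_i$ be the closed $r$-neighborhood of the convex hull of $\Pi_io$. By strict convexity, its closure meets $\partial\Omega$ only at $p_i$. Suppose $x$ lies on the excursion, and set $s=d(o,x)-|\gamma|$. Then $\gamma^{-1}x\in Y_i$, and \eqref{E:away} gives
\begin{equation}\label{E:time}
d(\gamma o,x)=s+O(1),\qquad d(x,\gamma go)=|g|-s+O(1).
\end{equation}

\begin{lemma}\label{L:exc}
For $x\in Y_i$ we have $D(x)=d(x,\Pi_io)+O(1)$. For all sufficiently large $D_0$, every point $x\in[o,b]$ with $b\in X$ and $D(x)>D_0$ lies on an excursion $(\gamma,\Pi_i,g)$, and $\gamma p_i$ is determined by $x$.
\end{lemma}

\begin{proof}
Let $x\in Y_i$, and write an orbit point as $hy$ with $h\in\Pi_i$ and $y\in K_i$. By \eqref{E:away},
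\[
d(x,hy)=d(x,ho)+d(o,y)+O(1).
\]
This proves the first claim. It also shows that any orbit point nearest to $x$ is within $O(1)$ of $\Pi_io$.

Now let $x\in\gamma Y_i\cap\gamma'Y_j$ with $\gamma p_i\ne\gamma'p_j$. Translate so that $o$ is an orbit point nearest to $x$. Only finitely many pairs of cosets $\gamma\Pi_i,\gamma'\Pi_j$ can then occur, and each of the corresponding intersections is compact. So $D(x)$ is bounded, which proves uniqueness.

Suppose existence fails along a sequence with depth tending to infinity. After translating, we have $x_k\in[a_k,b_k]$ with $a_k\in\Gamma o$ and $b_k\in X$, the point $o$ is a nearest orbit point to $x_k$, and $x_k\to\zeta\in\partial\Omega$. By strict convexity $\zeta\in\Lambda$. We have $\beta_\zeta(\gamma o,o)\ge0$ for all $\gamma$, so $\zeta$ is not conical. Translating by one more fixed element, we may assume that $\zeta=p=p_i$ and that $d(x_k,o)-D(x_k)$ is bounded.

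Let $K^+$ be the convex hull of the closed ball $\overline B(o,r)$ and the sets $gK$ with $|g|<R_0$. It is a compact subset of $\cl\smallsetminus\{p\}$. We claim that $x_k\notin\Pi K^+$ for large $k$. Otherwise $x_k\in g_kK^+$ along a subsequence, and $|g_k|\to\infty$ because $x_k\to p$. Then \eqref{E:away} gives $d(x_k,o)=d(x_k,g_ko)+|g_k|+O(1)$, a contradiction.

Write $a_k\in g_kK$ and $b_k\in h_kK$, allowing $h_k=\infty$. The claim forces $|g_k^{-1}h_k|\ge R_0$, so $[a_k,b_k]$ passes within $r$ of $g_ko$ and of $h_ko$. The claim also shows that $x_k$ lies between these two passages. Hence $x_k$ is within $r$ of $[g_ko,h_ko]$. Translating $a_k$ back to $o$ gives an excursion, which is a contradiction.
\end{proof}

\begin{remark}
The segment $[o,go]$ starts and ends along rays to $p_i$ when $g\in\Pi_i$ is large, and horoballs are convex. So a sufficiently deep point on an excursion lies in the horoball at $\gamma p_i$ of any given invariant family. Thus the group $\Pi$ in \eqref{E:BT} is, up to conjugacy, the one used in \cite{BT}.
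\end{remark}

\section{Proof of the global shadow lemma}\label{S:proof}

\subsection{The general estimate}

\begin{proof}[Proof of Theorem~\ref{T:shadow}]
Write $V=V(o,\xi,t)$. First suppose that some $z\in\Gamma o$ is within $D_0$ of $\xi_t$. By Lemma~\ref{L:local} and (F2), $\mu_o(V)\asymp e^{-\delta t}\mu_z(V)$, and $V$ contains $\{\eta:\gp\xi\eta z\ge A_1\}$ for a constant $A_1$. Since $\mu_o$ has support $\Lambda$, continuity of the Gromov product and compactness give
\[
\inf_{\xi'\in\Lambda}\mu_o(V(o,\xi',A_1))>0 .
\]
Hence $\mu_z(V)\asymp1$.

Now suppose that $\xi_t$ lies on the excursion $(\gamma,\Pi,g)$, and let $z=\gamma o$. By \eqref{E:time}, $-O(1)\le s\le|g|+O(1)$. Lemma~\ref{L:local} gives $\mu_o(V)\asymp e^{-\delta|\gamma|}\mu_z(V)$. For $\eta\in\gamma hK$ with $h\in\Pi$, Lemma~\ref{L:cusp}(c) gives
\[
\min\{\gp\xi\eta z,|g|\}=\gp{go}{ho}o+O(1).
\]
Combining this with Lemma~\ref{L:local}, we find $A$ such that for all $\eta\in\gamma hK$,
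\begin{equation}\label{E:sandwich}
\gp{go}{ho}o\ge s+A\ \Longrightarrow\ \gp\xi\eta o\ge t\ \Longrightarrow\ \gp{go}{ho}o\ge s-A .
\end{equation}
The sets $\gamma hK$ cover $\Lambda\smallsetminus\{\gamma p\}$ with bounded overlap, $\mu_z(\gamma hK)\asymp e^{-\delta|h|}$, and $\gamma p$ is not an atom. Summing over $h$ finishes the proof.
\end{proof}

The constant $A$ does not depend on $D_0$, so we may take $D_0$ much larger than $A$.

\subsection{Ultrametric cusps}

We turn to Theorem~\ref{T:iff}. The implication (1)$\Rightarrow$(2) is trivial.

\begin{proof}[Proof of (4)$\Rightarrow$(1)]
Let $\xi_t$ lie on the excursion $(\gamma,\Pi,g)$. Put $T=|g|$, $s=t-|\gamma|$ and $\Delta=\min\{s,T-s\}$. We first compute the depth. If $g\ne\infty$, then for each $h\in\Pi$ one of $|h|$ and $|g^{-1}h|$ is at least $T-O(1)$. By \eqref{E:time} and the triangle inequality, $d(\xi_t,\gamma ho)\ge\Delta-O(1)$. If $g=\infty$, the same bound follows from $\beta_p(ho,o)=0$. With Lemma~\ref{L:exc} we get
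\begin{equation}\label{E:depth}
D(\xi_t)=\Delta+O(1).
\end{equation}
By Theorem~\ref{T:shadow} and (F3), it remains to show that
\begin{equation}\label{E:sum}
\Sigma_\Pi(g,s)\asymp B_\Pi(2\Delta)e^{-\delta(s+\Delta)}\qquad(0\le s\le T).
\end{equation}

For $g=\infty$ this is \eqref{E:tail}. Otherwise put $k=g^{-1}h$. The two largest of $T,|h|,|k|$ differ by $O(1)$. If $|k|$ is the smallest of the three, then $|h|=T+O(1)$ and $2\gp{go}{ho}o=2T-|k|+O(1)$. In the other cases, $2\gp{go}{ho}o=\min\{|h|,T\}+O(1)$.

Let $C_1$ be a large constant. For $s\le T/2-C_1$, the sum defining $\Sigma_\Pi(g,s)$ includes all $h$ with $|h|\ge2s+C_1$, and only $h$ with $|h|\ge2s-C_1$. So \eqref{E:sum} follows from \eqref{E:tail}. For $s\ge T/2+C_1$, all its terms are comparable to $e^{-\delta T}$. It includes $h=g$ and all $h$ with $|k|\le2(T-s)-C_1$, and only $h$ with $|k|\le2(T-s)+C_1$. This again gives \eqref{E:sum}. The remaining values of $s$ follow by monotonicity.
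\end{proof}

\begin{proof}[Proof of (3)$\Leftrightarrow$(4)]
Condition (3) says that $\gp aco\ge\min\{\gp abo,\gp bco\}-O(1)$ for $a,b,c\in\Gamma o$. Take $a=go$ and $c=ho$ in $\Pi o$, and let $b\to p$. Then $2\gp{go}{ho}o\ge\min\{|g|,|h|\}-O(1)$, which is (4).

Conversely, assume (4). The distances between any four points of $\Pi_io$ are within $O(1)$ of an ultrametric, so $\Pi_io$ satisfies the four-point condition. Let $a,b,c\in\Gamma o$, let $t=\min\{\gp abo,\gp bco\}$, and let $x\in[o,b]$ be at distance $t$ from $o$.

If $x$ is within $D_0$ of some $z\in\Gamma o$, then $\gp oaz$ and $\gp ocz$ are bounded by Lemma~\ref{L:local}. So $\gp aco\ge t-O(1)$ by \eqref{E:base}.

Otherwise $x$ lies on an excursion $(\gamma,\Pi,g)$. Put $z=\gamma o$ and $s=t-|\gamma|$, and write $a\in\gamma hK$ and $c\in\gamma h'K$. As in \eqref{E:sandwich}, both $\gp{go}{ho}o$ and $\gp{go}{h'o}o$ are at least $s-O(1)$. Hence so is $\gp{ho}{h'o}o$, and so is $\gp acz$ by Lemma~\ref{L:cusp}(c). Again $\gp oaz$ and $\gp ocz$ are bounded, so $\gp aco\ge t-O(1)$.
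\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:rankone}]
The group $U$ in (F4) is a one-parameter group $(u_t)$. Its entries are polynomials in $t$, so $\|u_t\|\,\|u_t^{-1}\|\asymp(1+|t|)^k$ for some $k$. By \eqref{E:norm}, condition (4) holds.
\end{proof}

\section{Necessity of the ultrametric inequality}\label{S:nec}

In this section we assume condition (2) of Theorem~\ref{T:iff} and fix $\Pi=\Pi_i$. We prove that $\Pi$ satisfies (4) and that $a_\Pi=0$.

The lower bound for shadows says that certain pairs of balls in $\Pi$ overlap in a positive proportion of their points. From this we show that a positive proportion of each ball lies in an approximate subgroup, and then that the whole ball does.

\subsection{From shadows to volumes}

Let $U$ be as in (F4), with Lie algebra $\fu$. Put $N(u)=\|u\|\,\|u^{-1}\|$, using Hilbert--Schmidt norms. Through its action on $\R^{n+1}\otimes(\R^{n+1})^*$, we regard $U$ as a group of unipotent elements of a matrix algebra $\mathcal M$, of dimension $q$. Then $N$ is the restriction to $U$ of the Hilbert--Schmidt norm of $\mathcal M$. The function $N$ is symmetric and submultiplicative, and $N^2$ is a polynomial in exponential coordinates. Haar measure on $U$ is bi-invariant and equals Lebesgue measure in these coordinates.

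By (F4) and \eqref{E:norm}, the orbit $\Pi o$ is roughly isometric to $U$ with the coarse distance $\frac12\log N(u^{-1}u')$. At large scales, counting measure corresponds to Haar measure. So for large $R$,
\[
U_R:=\{u:N(u)\le R\}\quad\text{has volume}\quad v(R)\asymp R^{\delta_\Pi/2}(\log R)^{a_\Pi}.
\]

\begin{lemma}\label{L:input}
The following hold.
\begin{enumerate}
\item[(a)] There is $C$ such that each $u\in U$ satisfies $uU_R\subset U_{CR}$ for all sufficiently large $R$.
\item[(b)] For each $L$ there is $C$ with the following property. If $R=N(g)$ is large and $g$ is not a product of two elements of $U_{R/L}$, then
\[
\vol\{k\in U_{CR}:gk\in U_{CR}\}\ge v(R)/C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the rough isometry, it suffices to prove the corresponding statements in $\Pi$. For (a), fix $h\in\Pi$. Then $|hg|-|g|\to\beta_p(h^{-1}o,o)=0$ as $g\to\infty$.

For (b), let $g\in\Pi$ with $T=|g|$ large, and suppose that
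\begin{equation}\label{E:irr}
\max\{|h|,|g^{-1}h|\}\ge T-L\qquad\text{for all }h\in\Pi .
\end{equation}
Choose $\xi\in\Lambda\cap gK$. The point $\xi_{T/2}$ lies on the excursion $(1,\Pi,g)$. By \eqref{E:irr}, \eqref{E:time} and Lemma~\ref{L:exc}, its depth is $T/2+O(1)$. The lower bound in \eqref{E:BT} and Theorem~\ref{T:shadow} now give
\[
\Sigma_\Pi(g,T/2-A)\gtrsim B_\Pi(T)e^{-\delta T}.
\]
Each $h$ in this sum satisfies $|g^{-1}h|\le|h|+2A$, and hence $|h|\ge T-L-2A$. By \eqref{E:tail} and $\delta_\Pi<\delta$, the terms with $|h|>T+L'$ contribute less than half of the lower bound if the constant $L'$ is large. So there are $\gtrsim B_\Pi(T)$ elements $h$ with $|h|\le T+L'$ and $|g^{-1}h|\le T+L'+2A$.
\end{proof}

\subsection{Finding an approximate subgroup}

We will use three standard tools.
\begin{itemize}
\item \emph{The Remez inequality} \cite{BG}. Let $E$ be a convex body and let $E'\subset E$ have volume at least $c\vol E$. Every polynomial of bounded degree satisfies $\sup_E|f|\lesssim\sup_{E'}|f|$, with a constant depending only on $c$, the degree and the dimension.
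\item \emph{The Baker--Campbell--Hausdorff formula}. Let $E\subset\fu$ be a symmetric convex body with $[E,E]\subset CE$. If $X_j\in c_jE$ and $\sum c_j\le C$, then $\prod\exp X_j\in\exp(C'E)$, where $C'$ depends only on $C$ and $\dim\fu$.
\item \emph{Semialgebraic families} \cite{BCR}. A semialgebraic family of nonempty sets has a semialgebraic section. A semialgebraic function of one variable has a convergent Puiseux expansion at infinity.
\end{itemize}

\begin{definition}
A \emph{gauge} is a continuous semialgebraic function $\psi:U\to[0,\infty)$ such that
\[
\psi(g^{-1})=\psi(g),\qquad\psi(gh)\lesssim\max\{\psi(g),\psi(h)\},\qquad\max_{U_R}\psi\asymp R\ \text{ for large }R.
\]
\end{definition}

Gauges exist. Indeed, let $\phi:U\to\R$ be a nonzero continuous homomorphism. Then $\max_{U_R}|\phi|\asymp R^c$ for a rational $c>0$, and $|\phi|^{1/c}$ is a gauge.

\begin{lemma}\label{L:ellipsoid}
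Let $\psi$ be a gauge. There is $C$ such that, for every large $R$, there are $y\in U$ and an ellipsoid $E\subset\fu$ centered at $0$ with
\begin{equation}\label{E:ell}
[E,E]\subset CE,\qquad\exp(E)y\subset U_{CR},\qquad\psi(y)\ge R/C,
\end{equation}
and $\vol E\ge v(R)/C$.
\end{lemma}

\begin{proof}
Put $\lambda=\vol/v(R)$. All implied constants are independent of $R$.

\smallskip\noindent\textbf{Step 1: many elements to which Lemma~\ref{L:input}(b) applies.}
We have $\psi\lesssim N$. So if $N(g)\lesssim R$ and $\psi(g)\gtrsim R$, then any factorization of $g$ has a factor with $N\gtrsim R$, and Lemma~\ref{L:input}(b) applies to $g$. Choose such an element $g_0$. For every $k$, one of $\psi(k)$ and $\psi(g_0k)$ is $\gtrsim R$. Hence, for a suitable $C_1$, the set
\[
J:=\{g\in U_{C_1R}:\psi(g)\ge R/C_1\}
\]
has $\lambda(J)\gtrsim1$. Applying Lemma~\ref{L:input}(b) again, we find $U'=U_{C_2R}$ such that $\lambda\{k\in U':gk\in U'\}\gtrsim1$ for every $g\in J$.

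\smallskip\noindent\textbf{Step 2: a small product set.}
This step is a simple case of the density theorems for semialgebraic relations \cite{FGLNP}. Among any $q+1$ elements of $\mathcal M$, one is a linear combination of the others with coefficients in $[-1,1]$. Consider the tuples $(g,k_0,\dots,k_q)\in J\times (U')^{q+1}$ such that all $gk_j$ lie in $U'$ and $k_0$ is such a combination of $k_1,\dots,k_q$. By symmetry they have measure $\gtrsim1$. By Fubini's theorem we can fix $k_1,\dots,k_q$ so that the compact sets
\[
J_0:=\{g\in J:gk_1,\dots,gk_q\in U'\},\qquad Z:=U'\cap\Big\{\sum_{j=1}^q c_jk_j:|c_j|\le1\Big\}
\]
both have measure $\gtrsim1$. Since $N$ is a norm on $\mathcal M$, we have $J_0Z\subset U_{qC_2R}$.

The convolution $1_{J_0Z}*1_{(J_0Z)^{-1}}$ is at least $\lambda(Z)$ on $J_0J_0^{-1}$. Therefore
\[
Q:=\lambda(J_0J_0^{-1})\le\lambda(J_0Z)^2/\lambda(Z)\lesssim1 .
\]

\smallskip\noindent\textbf{Step 3: an almost invariant set.}
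Here we follow an argument of Sanders \cite{Sa}. Fix a small $\epsilon>0$ depending only on $q$. Let $f(t)$ be the infimum of $\lambda(J'Z)$ over compact sets $J'\subset J_0$ with $\lambda(J')\ge t$. Put $t_0=\lambda(J_0)$ and $t_{j+1}=t_j^2/(2Q)$. Since $f(t_j)\asymp1$ uniformly in $j$, there is a bounded $j$ with $f(t_{j+1})\ge(1-\epsilon)f(t_j)$.

Choose $J'$ with $\lambda(J')\ge t_j$ such that $F:=J'Z$ has $\lambda(F)\le(1+\epsilon)f(t_j)$. Define the compact set
\[
S:=\{g:\lambda(gJ'\cap J')\ge t_{j+1}\}.
\]
For $g\in S$, the set $gF\cap F$ contains $(gJ'\cap J')Z$. Hence
\begin{equation}\label{E:almost}
\lambda(gF\cap F)\ge(1-2\epsilon)\lambda(F)\qquad(g\in S).
\end{equation}
The integral of $g\mapsto\lambda(gJ'\cap J')$ is $\lambda(J')^2$, and the complement of $S$ contributes at most $Qt_{j+1}\le\lambda(J')^2/2$. So some $y\in J'$ satisfies $\lambda(J'\cap Sy)\ge\lambda(J')/2\gtrsim1$.

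\smallskip\noindent\textbf{Step 4: a convex body.}
Choose a basis $g_1,\dots,g_{q'}\in S$ of the linear span of $S$ with maximal determinant. Every element of $S$ is a combination of the $g_j$ with coefficients in $[-1,1]$. If $\epsilon$ is small, \eqref{E:almost} gives a point $u\in F$ such that $wu\in F$ for every word $w$ of length at most $q$ in the $g_j$. By multilinearity, $\|s_1\cdots s_ju\|\lesssim R$ for all $s_1,\dots,s_j\in S$ with $j\le q$.

Let $\mathcal A\subset\mathcal M$ be the symmetric convex hull of the products $(s_1-1)\cdots(s_j-1)$ with $j\ge1$ and $s_1,\dots,s_j\in S$. Products with $j\ge q$ vanish, because $U$ is unipotent. Thus $\mathcal A\mathcal A\subset\mathcal A$, and $\|Xu\|\lesssim R$ for $X\in\mathcal A$. It follows that $E_0:=\fu\cap q\mathcal A$ contains $\log S$, that $[E_0,E_0]\subset2qE_0$, and that $N\lesssim R$ on $\exp(E_0)u$. In particular $\lambda(E_0)\asymp1$.

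By Step 3, the polynomial $X\mapsto N(\exp(X)y)^2$ is $\lesssim R^2$ on a positive proportion of $E_0$. By the Remez inequality it is $\lesssim R^2$ on all of $E_0$. Take $E$ to be the John ellipsoid of $E_0$.
\end{proof}

\subsection{Centering the approximate subgroup}

A \emph{weighted box} is a family
\[
Q_R=\Big\{\sum x_je_j:|x_j|\le R^{w_j}\Big\},
\]
where $(e_j)$ is a fixed basis of $\fu$ and the $w_j$ are rational. We call it \emph{full} if all $w_j$ are positive and, for some $C$ and all large $R$,
\[
[Q_R,Q_R]\subset CQ_R,\qquad\exp Q_R\subset U_{CR},\qquad\vol Q_R\asymp v(R).
\]
Two families of symmetric convex bodies are \emph{comparable} if each lies in a bounded dilate of the other.

\begin{lemma}\label{L:box}
We have $a_\Pi=0$. For every gauge $\psi$ there are a full weighted box $Q_R$ and a constant $C$ such that $\max_{\exp(CQ_R)}\psi\gtrsim R$ for large $R$.
\end{lemma}

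\begin{proof}
The supremum of the volumes of ellipsoids satisfying \eqref{E:ell} for some $y$ is a semialgebraic function of $R$. By Lemma~\ref{L:ellipsoid} it is comparable to $v(R)$. So $v(R)$ is comparable to a power of $R$, and $a_\Pi=0$.

We can now choose $E$ and $y$ semialgebraically in $R$, with $\vol E\asymp v(R)$. Substitute $R=s^\kappa$ for a suitable integer $\kappa\ge1$, and truncate the Puiseux expansions at high order. After increasing $C$, we may assume that $E=E(s)=P(s)\mathbb B$ and $y=y(s)$, where $\mathbb B$ is the unit ball and the entries of $P(s)$ and $\log y(s)$ are Laurent polynomials in $s$.

\smallskip\noindent\textbf{Step 1: the family varies slowly.}
For $(\tau,z)\in[\frac12,2]\times\mathbb B$, define
\[
\Psi_s(\tau,z):=P(s)^{-1}\log\big(\exp(P(\tau s)z)\,y(\tau s)\,y(s)^{-1}\big).
\]
We claim that $\Psi_s$ is bounded uniformly in $s$. These maps lie in a fixed finite-dimensional space of polynomials in $\tau^{\pm1}$ and $z$, and $\Psi_s(1,z)=z$. By \eqref{E:ell}, the image of $\Psi_s$ has volume $\lesssim v(R)/|\det P(s)|\lesssim1$.

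Each maximal minor of $D\Psi_s$ is the Jacobian of the restriction of $\Psi_s$ to the slices on which one variable is constant. By B\'ezout's theorem, these restrictions are boundedly many-to-one where the Jacobian is nonzero. So the minors are bounded in $L^1$, and hence in $C^1$.

With suitable signs, the minors form a vector field along which $\Psi_s$ is constant. Its $\tau$-component is $\det D_z\Psi_s$, which equals $1$ when $\tau=1$. So there is a neighborhood of $(1,0)$, independent of $s$, whose points flow to $\{1\}\times\mathbb B$. On this neighborhood $|\Psi_s|\le1$. The claim follows by finite dimensionality.

Taking first $z=0$ and then arbitrary $z$, we obtain
\begin{equation}\label{E:slow}
y(\tau s)y(s)^{-1}\in\exp(C'E(s)),\qquad E(\tau s)\subset C'E(s)\qquad(\tfrac12\le\tau\le2).
\end{equation}

\smallskip\noindent\textbf{Step 2: the ellipsoids form a weighted box.}
Write $P(s)=\sum_ls^lP_l$. Interpolating in $\tau$ in \eqref{E:slow} shows that $s^lP_l\mathbb B$ lies in a bounded dilate of $E(s)$ for each $l$. So $E(s)$ is comparable to the symmetric convex hull of the vectors $s^le$, where $e$ runs over the columns of $P_l$. Select a basis from these columns in order of decreasing $l$. This makes $E(s)$ comparable to a weighted box $Q_R$.

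Suppose that $w_j\le0$ for some $j$. For a large constant $c$, the sets $\exp(lce_j)\exp(E)y$ with $l\in\Z$ are pairwise disjoint. By Lemma~\ref{L:input}(a), any given number of them lie in $U_{C''R}$ once $R$ is large, with $C''$ independent of that number. This contradicts $\vol E\asymp v(R)$. So all the weights are positive.

\smallskip\noindent\textbf{Step 3: the box is centered.}
Write $y(s)$ as the product of the elements $y(2^{-l}s)\,y(2^{-l-1}s)^{-1}$ for $l=0,1,\dots$, followed by a bounded element. By \eqref{E:slow} and positivity of the weights, the logarithm of the $l$-th factor lies in $c_lQ_R$, where $c_l$ decays geometrically. Hence $y(s)\in\exp(C'''Q_R)$, which gives the bound on $\psi$.

It also follows that $\exp Q_R\subset\exp(C''''Q_R)\,y$. On the latter set $N\lesssim R$, by \eqref{E:ell} and the Remez inequality. So the box is full.
\end{proof}

\begin{lemma}\label{L:unique}
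Any two full weighted boxes are comparable.
\end{lemma}

\begin{proof}
Up to comparability, a weighted box depends only on the filtration of $\fu$ defined by its weights. Two filtrations have a common adapted basis. So we may assume that the two boxes use the same basis, with weight vectors $w$ and $w'$. Their volumes are comparable, so $\sum w_j=\sum w_j'$.

Every monomial $x^\alpha$ in the polynomial $N(\exp x)^2$ satisfies $\alpha\cdot w\le2$ and $\alpha\cdot w'\le2$. Hence there is $C$ such that $\log U_{CR}$ contains the box with weights $(1-\theta)w+\theta w'$ for every $\theta\in[0,1]$. These boxes all have the same volume, which is comparable to $v(R)$. If $w\ne w'$, any two of them meet in volume $o(v(R))$. Then $v(CR)/v(R)\to\infty$, which is false.
\end{proof}

\begin{proof}[Proof of (2)$\Rightarrow$(4) in Theorem~\ref{T:iff}]
Since gauges exist, Lemma~\ref{L:box} gives a full weighted box $Q_R$. Define
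\[
\nu\Big(\exp\sum x_je_j\Big):=1+\max_j|x_j|^{1/w_j}.
\]
Fullness gives $N\lesssim\nu$ and $\nu(gh)\lesssim\max\{\nu(g),\nu(h)\}$. There is a rational $\theta>0$ with $\max_{U_R}\nu\asymp R^\theta$, so $\nu^{1/\theta}$ is a gauge.

Apply Lemma~\ref{L:box} to this gauge. By Lemma~\ref{L:unique}, the resulting box is comparable to $Q_R$. Hence, for some $C$,
\[
R^\theta\lesssim\max_{\exp(CQ_R)}\nu\lesssim R .
\]
So $\theta\le1$, which means that $\nu\lesssim N$. Thus $N\asymp\nu$, and $N(gh)\lesssim\max\{N(g),N(h)\}$. This is (4), and the proof of Theorem~\ref{T:iff} is complete.
\end{proof}

\section{The logarithm law}\label{S:log}

Let $\gamma\in\Gamma$ with $o\in\gamma K_i$, and let $g\in\Pi_i$ with $|g|\ge R_0$. The rays to limit points that make the excursion $(\gamma,\Pi_i,g)$ are those ending in $\gamma gK_i$. They pass near $\gamma o$, so
\begin{equation}\label{E:excmeas}
\mu_o(\gamma gK_i)\asymp e^{-\delta(|\gamma|+|g|)} .
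\end{equation}
By Lemma~\ref{L:exc}, the largest depth on this excursion is $H(g)+O(1)$.

\begin{proof}[Proof of Theorem~\ref{T:log}]
\textbf{Bounds on $\omega$.}
Clearly $H(g)\le|g|/2$. Under condition (4), we have $H(g)=|g|/2+O(1)$ by \eqref{E:depth}.

For a general lower bound on $H$, note that $H(g)=H(g^{-1})$. So by \eqref{E:norm} we may assume $\|g\|\gtrsim e^{|g|}$. Let $x=o+go$ and $h\in\Pi_i$, and put $L=\max\{\|h^{-1}\|,\|h^{-1}g\|\}$. Then $M(x/ho)\asymp L$. The supporting functional at $p_i$ is $\Pi_i$-invariant, so $M(ho/x)\ge\frac12$. Also $\|g\|\le\|h\|L\lesssim L^{n+1}$. By \eqref{E:metric}, $H(g)\ge|g|/(2n+2)-O(1)$. The assertions about $\omega$ now follow from (F3).

\smallskip\noindent\textbf{The upper bound.}
Let $c>1/\omega$. Suppose that $\xi$ is not parabolic and that $D(\xi_t)\ge c\log t$ for arbitrarily large $t$. Then $[o,\xi)$ makes infinitely many excursions with $|\gamma|\lesssim e^{H(g)/c}$. By (F2), $\sum_{|\gamma|\le T}e^{-\delta|\gamma|}\lesssim1+T$. So by \eqref{E:excmeas}, the measures of all such excursions have sum
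\[
\lesssim\sum_i\sum_{g\in\Pi_i}e^{H(g)/c-\delta|g|}<\infty .
\]
By the Borel--Cantelli lemma, the $\limsup$ is at most $c$ almost everywhere.

\smallskip\noindent\textbf{The lower bound.}
Let $0<c'<c<1/\omega$. Choose $\Pi=\Pi_i$ such that $\sum_{g\in\Pi}e^{H(g)/c-\delta|g|}=\infty$. Suppose that the $\limsup$ is less than $c'$ on a set of positive measure. The Sullivan measure is finite, so Birkhoff's theorem applies to the time-one map of the geodesic flow. We therefore find a set $\mathcal E\subset\Lambda$ of positive measure and a constant $\rho$ such that, for all $\xi\in\mathcal E$,
\begin{itemize}
\item $D(\xi_t)\le c'\log(2+t)+\rho$ for all $t\ge0$;
\item the set of integers $k$ with $D(\xi_k)\le\rho$ has positive density.
\end{itemize}

For large $k$, put
\[
G_k:=\{g\in\Pi:H(g)\ge c\log k,\ |g|\le k\},\qquad m_k:=\sum_{g\in G_k}e^{-\delta|g|}.
\]
If we drop the condition $|g|\le k$, then $(m_k)$ becomes a nonincreasing sequence with divergent sum. The change is summable, since $\sum_{g\in\Pi}|g|e^{-\delta|g|}<\infty$. So $\sum m_k$ diverges along every set of positive density. Integrating over $\mathcal E$ gives
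\begin{equation}\label{E:div}
\sum_km_k\,\mu_o(\mathcal E_k)=\infty,\qquad\text{where }\mathcal E_k:=\{\xi\in\mathcal E:D(\xi_k)\le\rho\}.
\end{equation}

Every orbit point is within $O(1)$ of a point $\gamma o$ with $o\in\gamma K$. Indeed, fix $\sigma\in\Gamma$ with $\sigma p\ne p$. For each $\gamma_0\in\Gamma$, one of $\gamma_0^{-1}o$ and $(\gamma_0\sigma)^{-1}o$ lies outside a fixed neighborhood of $p$, and hence in one of finitely many $\Pi$-translates of $K$.

For a large constant $\rho'$, let $\Gamma_k$ be the set of $\gamma$ with $o\in\gamma K$ and $d(\gamma o,\xi_k)\le\rho'$ for some $\xi\in\mathcal E_k$. By (F2), $\mu_o(\mathcal E_k)\lesssim e^{-\delta k}\#\Gamma_k$. Define
\[
W_k:=\bigcup_{\gamma\in\Gamma_k}\ \bigcup_{g\in G_k}\Lambda\cap\gamma gK .
\]
If $\eta\in\gamma gK$ in this union, then $\gamma o$ is within $O(1)$ of $\eta_k$. So the union has bounded overlap, and \eqref{E:excmeas} gives $\mu_o(W_k)\gtrsim m_k\,\mu_o(\mathcal E_k)$.

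It remains to show that the sets $W_k$ have bounded overlap, since this contradicts \eqref{E:div}. Let $\eta\in W_k\cap W_l$ with $k<l$ and $k$ large. The point $\eta_l$ has bounded depth and is within $O(1)$ of $\xi_l$ for some $\xi\in\mathcal E$. So $[o,\eta_l]$ is within $O(1)$ of $[o,\xi_l]$, and
\[
D(\eta_t)\le c'\log(2+t)+O(1)\qquad(t\le l).
\]
The excursion that starts at time $k+O(1)$ reaches depth $c\log k-O(1)$ at some time $t^*\le2k+O(1)$. Since $c>c'$, we must have $t^*>l$. So $\eta_l$ is a point of bounded depth that precedes the deepest point of this excursion.

Now, if a point of $[o,go]$ is within $O(1)$ of $ho$ with $h\in\Pi$, then $\gp{h^{-1}o}{h^{-1}go}o=O(1)$. Since $\Pi o$ accumulates only at $p$, one of $|h|$ and $|h^{-1}g|$ is bounded. So points of bounded depth on an excursion are within $O(1)$ of one of its ends. It follows that $l-k=O(1)$, as required.
\end{proof}

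\section{A cusp that is not ultrametric}\label{S:ex}

\subsection{The cusp}

Put $w=x-y^2$ and
\[
f(x,y):=w^4+y^6,\qquad F:=1+f .
\]
Let $W$ be the space spanned by $f$ and all its partial derivatives. It has dimension $15$, with basis
\[
f,\quad4yw^3-3y^5,\quad y^2w^2,\quad y^3w,\quad y^4,\quad y^iw^j\ \ (i+j\le3).
\]
The last fourteen elements span the derivatives of $f$ of positive order. They involve only monomials $y^iw^j$ with $i/6+j/4<1$, so they are $o(f)$ at infinity. In other words, $f$ is hypoelliptic in the sense of H\"ormander.

Declare this basis orthonormal. Let $p$ be the constant polynomial $1$, and let $p'=f$. For $u\in\R^2$, let $T_u$ be the unipotent operator of translation by $u$ on $W$. By Taylor's formula,
\begin{equation}\label{E:T}
T_u=F(u)\big(p\,\langle p',\cdot\rangle+o(1)\big)\qquad(u\to\infty).
\end{equation}
In particular $\|T_u\|\asymp F(u)$, and $F(u+e)\asymp F(u)$ for bounded $e$. The functional $\langle p',\cdot\rangle$ is invariant under all $T_u$.

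\subsection{The group}

Let $\tau\in\SL(W)$ exchange $p$ and $p'$, negate $y$, and fix the other basis vectors. Put $o=p+p'$. Let $\cK$, $\cK'$ and $\cK_0$ be the closed circular cones of angular radius $1/10$ about $p$, $p'$ and $o$.

Let $\Pi=\{T_u:u\in k_0\Z^2\}$. By \eqref{E:T}, if $k_0$ is large then every nontrivial $g\in\Pi$ satisfies
\[
g(\cK'\cup\cK_0)\subset\cK,\qquad g^{\mathsf T}(\cK\cup\cK_0)\subset\cK',\qquad\|{\wedge^2}g\|\le\|g\|^2/8,
\]
and $\|gv\|\ge\frac12\|g\|\|v\|$ for $v\in\cK'\cup\cK_0$. The same statements hold for $\Pi':=\tau\Pi\tau$, with $\cK$ and $\cK'$ exchanged.

Let $\Gamma=\langle\Pi,\tau\rangle$. By ping-pong, each element has a unique form $\gamma=g_1\cdots g_k\tau^\epsilon$, where $\epsilon\in\{0,1\}$ and the letters $g_j$ are nontrivial and lie alternately in $\Pi$ and $\Pi'$. We have $\|\gamma\|\ge\prod(\|g_j\|/2)$, so
\[
\frac{\|{\wedge^2}\gamma\|}{\|\gamma\|^2}\le\prod_j\frac{4\|{\wedge^2}g_j\|}{\|g_j\|^2}\longrightarrow0\qquad(\gamma\to\infty).
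\]
Hence $\Gamma$ is discrete, and every limit of $\gamma/\|\gamma\|$ has rank one.

Let $\Lambda\subset\cK\cup\cK'$ be the set of accumulation rays of $\Gamma o$, and let $\Phi\subset\cK\cup\cK'\cup\cK_0$ be the closure of $\Gamma^{\mathsf T}\cK_0$. Each of these limits has the form
\begin{equation}\label{E:rankone}
v\,\langle\phi,\cdot\rangle,\qquad v\in\Lambda,\quad\phi\in\Phi\smallsetminus\{0\}.
\end{equation}
Along words ending in a letter of $\Pi'$ we have $\phi\in\cK$, so $\gamma\cK$ shrinks to the ray $v$. The symmetric statement holds for words ending in $\Pi$.

Since $\Gamma o\subset\Pi(\cK'\cup\{o\})$, we have $\Lambda\smallsetminus\{p\}=\Pi(\Lambda\cap\cK')$. Iterating this, each $\xi\in\Lambda\smallsetminus\Gamma p$ is the limit of $\gamma_ko$, where the $\gamma_k$ are the prefixes of an infinite reduced word. For each $k$, one of $\gamma_k^{-1}o$ and $\gamma_k^{-1}\xi$ lies in $\cK$ and the other lies in $\cK'$. Removing common prefixes shows that any two distinct rays of $\Lambda$ can be moved by $\Gamma$ so that one lies in $\cK$ and the other in $\cK'$.

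\subsection{The domain}

\begin{lemma}\label{L:domain}
Let $Z\subset W$ be a countable set on which $\langle p',\cdot\rangle$ is positive. Suppose that $\Pi Z\subset\cK$, and that the ray of $gz$ tends to $p$ as $(g,z)$ leaves finite subsets of $\Pi\times Z$. Then $\Gamma$ preserves a round domain $\Omega$ whose cone $\mathcal C$ satisfies $o\in\mathcal C$ and $Z\subset\overline{\mathcal C}$. The action on $\Omega$ is geometrically finite, its parabolic points form the orbit $\Gamma p$, and the stabilizer of $p$ is $\Pi$.
\end{lemma}

\begin{proof}
Let $(v_j)$ be dense in the affine hyperplane $\langle p',\cdot\rangle=1$. We add to $Z$ the vectors $v_j+c_jp$. By \eqref{E:T}, the hypotheses still hold if $c_j\to\infty$ fast enough.

\smallskip\noindent\textbf{An outer cone and an inner cone.}
Let
\[
\cD:=\{v:\langle\phi,v\rangle>0\text{ for all }\phi\in\Phi\smallsetminus\{0\}\}.
\]
This is an invariant, open, properly convex cone containing $o$. It contains $Z$, because $\Phi\subset\Pi^{\mathsf T}(\cK\cup\cK_0)\cup\R_+p'$. It also contains the sum of any two non-proportional vectors of $\Lambda$. To see this, move them into $\cK$ and $\cK'$. Each nonzero $\phi\in\Phi$ is nonnegative on both vectors and positive on one of them.

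Let $\mathcal C_0$ be the closed convex cone generated by $\Gamma(Z\cup\{o\})$. The shrinking property above and the hypothesis on $Z$ show that the rays of $\Gamma(Z\cup\{o\})$ accumulate only on $\Lambda$. Therefore
\begin{equation}\label{E:inner}
\mathcal C_0\subset\cD\cup\Lambda\cup\{0\}.
\end{equation}

\smallskip\noindent\textbf{Smoothing.}
Let $\Theta$ be the power $-1/15$ of the characteristic function of $\cD$ \cite{Vi}. It is smooth, positive, invariant and homogeneous of degree one. It tends to $0$ at $\partial\cD$, and it is strictly concave along non-radial segments.

Let $(\psi_j)$ be dense among the linear functionals that are negative on $\mathcal C_0\smallsetminus\{0\}$. Set
\[
G(v)^2:=\sum_j\epsilon_j\sum_{\gamma\in\Gamma}\max\{\psi_j(\gamma v),0\}^2 .
\]
By \eqref{E:rankone}, each inner sum is locally finite on $\cD$. Choose $\epsilon_j>0$ so that the series converges in $C^1$ on compact subsets of $\cD$. Then $G$ is convex, invariant and homogeneous of degree one. It vanishes on $\mathcal C_0\cap\cD$ and is $C^1$ where it is positive.

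Define $\mathcal C:=\{v\in\cD:\Theta(v)>G(v)\}$, and let $\Omega$ be its projectivization. This is an invariant open convex cone containing $\mathcal C_0\cap\cD$. Inside $\cD$, its boundary is $C^1$ and contains no non-radial segment. Near any point of $\partial\cD\smallsetminus\mathcal C_0$, some $\psi_j$ is positive, so $G>\Theta$ there. By \eqref{E:inner}, $\overline{\mathcal C}$ meets $\partial\cD$ only along $\Lambda$. The open segment between two rays of $\Lambda$ lies in $\cD$, so $\Omega$ is strictly convex.

\smallskip\noindent\textbf{Smoothness at limit points.}
A functional supporting $\mathcal C$ at $p$ is nonnegative on all the $v_j$. So it is a multiple of $\langle p',\cdot\rangle$, and $\partial\Omega$ is $C^1$ along $\Gamma p$.

Let $\xi\in\Lambda\smallsetminus\Gamma p$. Pass to a subsequence of its prefixes along which $\gamma_k^{-1}\xi\in\cK'$, $\gamma_k^{-1}o\in\cK$, and $\gamma_k^{-1}/\|\gamma_k^{-1}\|\to v\langle\phi,\cdot\rangle$. Then $v\in\Lambda\cap\cK$. Let $\chi$ support $\mathcal C$ at $\xi$. After normalizing and passing to a further subsequence, $\chi\circ\gamma_k$ converges to a functional that supports $\mathcal C$ at a ray in $\cK'$. By strict convexity this functional is positive on $v$. Hence $\chi=(\chi\circ\gamma_k)\circ\gamma_k^{-1}$ is proportional to $\langle\phi,\cdot\rangle$. So the supporting hyperplane at $\xi$ is unique, and $\Omega$ is round.

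\smallskip\noindent\textbf{Geometrical finiteness.}
By strict convexity, the segments $[\gamma_k^{-1}o,\gamma_k^{-1}\xi]$ meet a fixed compact subset of $\Omega$. So every $\xi\in\Lambda\smallsetminus\Gamma p$ is conical. Elements outside $\Pi$ send $p$ into $\Pi\cK'$, which does not contain $p$. So the stabilizer of $p$ is $\Pi$, and it acts cocompactly on $\Lambda\smallsetminus\{p\}=\Pi(\Lambda\cap\cK')$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:example}}

We identify $\Pi$ with $k_0\Z^2$. By \eqref{E:norm}, in any invariant properly convex domain,
\[
|g|=\tfrac12\log\big(F(g)F(-g)\big)+O(1).
\]
The elements $(y^2,y)$ and $(y^2,-y)$ have length $7\log|y|+O(1)$, while their sum has length $8\log|y|+O(1)$. So condition (4) of Theorem~\ref{T:iff} fails. For any domain given by Lemma~\ref{L:domain}, conditions (2) and (3) therefore fail as well. By \eqref{E:norm}, the orbits are not hyperbolic in any invariant properly convex domain.

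It remains to choose $Z$ so that $\omega>2(\delta-\delta_\Pi)$. Put $\eta=1/20$. For a large constant $y_0$, let
\[
\mathcal G:=\{(x,y)\in\Pi:\ |y|\ge y_0,\ |x|\le|y|^{2+\eta},\ |x\pm y^2|\ge|y|^{2-\eta}\}.
\]

\smallskip\noindent\textbf{Step 1: the complement of $\mathcal G$ has smaller growth.}
Elements with $|x|\le Y^2$ and $|y|\le Y$ have length at most $8\log Y+O(1)$. So $\delta_\Pi\ge3/8$. Apart from finitely many, the elements outside $\mathcal G$ are of two kinds.

If $|x|>|y|^{2+\eta}$, then $|g|=4\log|x|+O(1)$. These elements have growth exponent at most $\frac14(1+\frac1{2+\eta})<\frac38$.

Otherwise $b:=\max\{\min_\pm|x\pm y^2|,\,|y|^{3/2}\}$ is at most $|y|^{2-\eta}$, and $e^{|g|}\asymp y^4b^2$. A dyadic range of $(|y|,b)$ contains $\lesssim|y|b$ elements, and $|y|b\le(y^4b^2)^{(3-\eta)/(8-2\eta)}$. This exponent is also less than $3/8$.

So $\Pi\smallsetminus\mathcal G$ has growth exponent $\delta'<\delta_\Pi$.

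\smallskip\noindent\textbf{Step 2: the choice of $Z$.}
Each $g=(x,y)\in\mathcal G$ is a difference of two points on the parabola $w=0$. Explicitly, $g=a'-a$, where
\[
s=\frac{x-y^2}{2y},\qquad s'=s+y,\qquad a=(s^2,s),\qquad a'=(s'^2,s').
\]
Put $\theta=(|s|+|s'|)/|y|$, so that $1\le\theta\lesssim|y|^\eta$. For $u=(u_1,u_2)\in\R^2$ we have $w(u+a)=w(u)-2su_2$, and similarly for $a'$. Hence
\[
y\,w(u)=s'w(u+a)-s\,w(u+a'),\qquad y\,u_2=s'(u_2+s)-s(u_2+s').
\]
Also, the second coordinates of $u+a'$ and $u+a$ differ by $y$. Therefore
\begin{equation}\label{E:dom}
F(u)\lesssim\theta^6\big(F(u+a)+F(u+a')\big),\qquad y^6\lesssim F(u+a)+F(u+a').
\end{equation}

Let $k\in\Pi$ be a lattice point nearest to $a$. Put $m_g=o+T_go$ and
\[
z_g:=C_0\theta^6\,T_km_g-o,
\]
where $C_0$ is a large constant. For $u\in\Pi$, write $F_{u,g}=F(u+k)+F(u+k+g)$. By \eqref{E:dom}, $F_{u,g}\to\infty$ as $(u,g)\to\infty$ in $\Pi\times\mathcal G$, and $F(u)\le\frac12C_0\theta^6F_{u,g}$. By \eqref{E:T}, the vector $T_uz_g$ equals
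\[
\big(C_0\theta^6F_{u,g}-F(u)\big)\,p+o\big(\theta^6F_{u,g}\big).
\]
So its ray tends to $p$, and it lies in $\cK$ for all $u$ and $g$ if $y_0$ is large. Also $\langle p',z_g\rangle>0$. We apply Lemma~\ref{L:domain} with $Z=\{z_g:g\in\mathcal G\}$.

\smallskip\noindent\textbf{Step 3: excursions in $\mathcal G$ are shallow.}
Since $z_g\in\overline{\mathcal C}$, we have $M(o/T_km_g)\le C_0\theta^6$. On the other hand,
\[
M(T_km_g/o)\asymp F(a)+F(a')\lesssim\theta^6y^6 .
\]
So \eqref{E:metric} gives
\[
d(m_g,\Pi o)\le(3+6\eta)\log|y|+O(1).
\]

For $g\in\mathcal G$ we have $|y|^{8-4\eta}\lesssim F(\pm g)\lesssim|y|^{8+4\eta}$. Since $M(o/m_g)\le1$ and $M(m_g/o)\asymp F(g)$, the point $m_g\in[o,go]$ is within $(4+2\eta)\log|y|+O(1)$ of $o$. By symmetry it is also within this distance of $go$. Distance to $\Pi o$ is $1$-Lipschitz and vanishes at both endpoints, so
\[
H(g)\le\tfrac12(7+8\eta)\log|y|+O(1),\qquad\text{while}\qquad|g|\ge(8-4\eta)\log|y|-O(1).
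\]
Thus $H(g)\le0.48\,|g|+O(1)$ on $\mathcal G$. Outside $\mathcal G$ we use $H(g)\le|g|/2$ and Step 1. We conclude that
\[
\omega\ge\min\Big\{\frac{\delta-\delta_\Pi}{0.48},\ 2(\delta-\delta')\Big\}>2(\delta-\delta_\Pi).
\]
This completes the proof of Theorem~\ref{T:example}. \qed

\end{document}
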